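\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,microtype}
\usepackage[hidelinks]{hyperref}
\calclayout
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C_1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\probto}{\xrightarrow{\PP}}
\newcommand{\law}{\xrightarrow{\mathrm d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cond}{Cond}

\title[The mixing profile of a random intersection graph]{The mixing profile of a heavy-tailed\protect\\ random intersection graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
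\begin{document}
\begin{abstract}
We find limit laws for the mixing and relaxation times on the giant component of a supercritical random intersection graph whose feature weights have a regularly varying tail of index $-\beta$, for every $\beta>1$. For $\beta>2$ the relaxation time is asymptotic to $2K_n^*/\kappa$, where $K_n^*$ is the size of the largest feature and $\kappa$ is the mean conductance to infinity of the local limit. On this scale the worst-case distance to equilibrium converges to $e^{-t}$. The rescaled mixing time therefore has a Fr\'echet limit, which answers a question of Koval. The same holds for $\beta=2$, with a truncated second moment in place of $\kappa$ when the variance is infinite. For $1<\beta<2$ the time scale is $n/K_n^*$, and the profile is that of an explicit Markov chain on the largest cliques. For all $\beta>0$ the mixing exponent is the positive part of $\min(1/\beta,1-1/\beta)$.
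\end{abstract}
\maketitle

\section{Introduction}
A random walk that steps out of a large clique has not yet escaped from it. It may step straight back, or explore a finite piece of the graph and then return. Escape is thus governed by a conductance rather than by the number of boundary edges. We show that on a heavy-tailed random intersection graph this conductance determines the entire approach to equilibrium. When the tail is so heavy that the largest cliques carry most of the edges, the walk passes directly between them, and mixing becomes faster again.

We use the model of \cite{K}. Let $c>0$ and $m=\lfloor cn\rfloor$, and let $W_1,\dots,W_m$ be independent copies of a random variable $W\ge0$. Given these weights, each of $n$ vertices joins feature $j$ independently with probability $p_j=\min\{1,W_j/(n\sqrt c)\}$. The members of feature $j$ form a set $F_j$ of size $K_j$. The simple graph $G_n$ is the union of the complete graphs on the sets $F_j$. We assume that
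\begin{equation}\label{eq:hyp}
 \bar F(x):=\PP(W>x)=x^{-\beta}\ell(x),\qquad \beta>0,\qquad \nu:=\EE W^2\in(1,\infty],
\end{equation}
with $\ell$ slowly varying. Let $K_n^*=K_{(1)}\ge K_{(2)}\ge\cdots$ be the ordered sizes, and let $a_n$ satisfy $m\bar F(\sqrt c\,a_n)\to1$. Let $Y_1<Y_2<\cdots$ be the points of a unit-rate Poisson process on $(0,\infty)$ and put $\xi_j=Y_j^{-1/\beta}$. Thus $\xi_1$ has the Fr\'echet law $\PP(\xi_1\le x)=\exp(-x^{-\beta})$.

On the largest component $\cC$, let $P$ be the walk that stays put with probability $1/2$ and otherwise moves to a uniform neighbor. Write $d(v)$ for the degrees, $\vol(S)=\sum_{v\in S}d(v)$, and $\pi$ for the stationary law. Let $0=\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $I-P$, and set $\trel=1/\lambda_2$ and
\[
 \Delta_n(t)=\max_{x\in\cC}\|P^{\lfloor t\rfloor}(x,\cdot)-\pi\|_{\rm TV},\qquad
 \tmix(\varepsilon)=\min\{t\ge0:\Delta_n(t)\le\varepsilon\}.
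\]

When $\EE W<\infty$, the local limit of $G_n$ is the following tree of cliques $\cT$, rooted at $o$. Put $\Lambda=W/\sqrt c$. Every vertex has a Poisson number of groups of children, with mean $c\,\EE\Lambda$. The size of a group is Poisson with mean an independent size-biased copy of $\Lambda$, and each group forms a clique with its parent. The mean number of children is $\nu$. Let $\Cond(\cT)$ be the effective conductance from $o$ to infinity when every edge has unit conductance, and define
\[
 \kappa=\EE\Cond(\cT),\qquad
 \kappa_n=\begin{cases}\kappa&\text{if }\nu<\infty,\\ \EE[W^2\one_{\{W\le a_n\}}]&\text{if }\nu=\infty.\end{cases}
\]

\begin{theorem}[Mixing profile]\label{thm:main}
Assume \eqref{eq:hyp} with $\beta\ge2$. For every fixed $i\ge1$,
\[
 \sup_{t\ge0}\bigl|\Delta_n(2tK_n^*/\kappa_n)-e^{-t}\bigr|\probto0,\qquad
 \frac{2K_{(i)}\lambda_{i+1}}{\kappa_n}\probto1.
\]
In particular, for every $0<\varepsilon<1$,
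\[
 \frac{\kappa_n\trel}{K_n^*}\probto2,\qquad
 \frac{\tmix(\varepsilon)}{\trel}\probto\log\frac1\varepsilon,\qquad
 \frac{\kappa_n\tmix(\varepsilon)}{a_n}\law2\xi_1\log\frac1\varepsilon.
\]
\end{theorem}

If $\nu<\infty$, then $0<\kappa\le\nu-1$. The first inequality holds because a supercritical Galton--Watson tree is almost surely transient when it survives \cite{LP}. The second follows from Dirichlet's principle, applied to truncations of the function $\nu^{-\mathrm{dist}(o,\cdot)}$, whose expected energy is $\nu-1$. For the Pareto tail $\bar F(x)=x^{-2}$, $x\ge1$, one has $\kappa_n\sim\log n$, and $\trel\log n/\sqrt n\law2\xi_1$.

\subsection*{Heavier tails}
Let $1<\beta<2$, so that $\sum_j\xi_j^2<\infty$. On the space $\cH=\{g:\sum_j\xi_j^2g_j^2<\infty\}$ consider the Dirichlet form
\begin{equation}\label{eq:limitform}
 q(g)=\sum_{i<j}\frac{\xi_i^2\xi_j^2}{\xi_i+\xi_j}(g_i-g_j)^2,
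\end{equation}
with domain $\{q<\infty\}$. Its semigroup $Q_t$ describes a chain on $\mathbb N$ which jumps from $i$ to $j$ at rate $\xi_j^2/(\xi_i+\xi_j)$ and has stationary law $\pi_\infty(j)\propto\xi_j^2$. By Lemma~\ref{lem:form}, the form has discrete spectrum $0=\alpha_1<\alpha_2\le\cdots$. Put $\Delta(t)=\sup_j\|Q_t(j,\cdot)-\pi_\infty\|_{\rm TV}$.

\begin{theorem}[Overlapping cliques]\label{thm:heavy}
Assume \eqref{eq:hyp} with $1<\beta<2$. Almost surely, $\Delta$ is continuous and strictly decreasing on $(0,\infty)$, with limits one and zero. For fixed $t>0$, $i\ge1$ and $0<\varepsilon<1$, jointly,
\[
 \Delta_n(2tn/a_n)\law\Delta(t),\qquad
 \frac{2n}{a_n}\lambda_i\law\alpha_i,\qquad
 \frac{a_n}{2n}\tmix(\varepsilon)\law\Delta^{-1}(\varepsilon).
\]
\end{theorem}

Thus there is no cutoff for any $\beta>1$, and mixing is slowest at $\beta=2$.

\begin{theorem}[Mixing exponent]\label{thm:exponent}
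Assume \eqref{eq:hyp}. For every $0<\varepsilon<1$, both $\log\tmix(\varepsilon)/\log n$ and $\log\trel/\log n$ converge in probability to $\max\{0,\min(1/\beta,1-1/\beta)\}$.
\end{theorem}

For $\beta<1$ the graph is complete with high probability. At $\beta=1$ we determine only the exponent.

\subsection*{Relation to previous work}
For $\beta>2$, Koval~\cite{K} found the exponent $1/\beta$. He bounded $\trel/K_n^*$ between $2/\nu-o(1)$ and $C(\log n)^7$, and $\tmix(\varepsilon)/K_n^*$ between $(2/\nu)\log(1/\varepsilon)-o(1)$ and $C_\varepsilon(\log n)^8$, and left the limit law of $\tmix(\varepsilon)/a_n$ open. Theorem~\ref{thm:main} closes both gaps. Since $\kappa<\nu$, it also shows that these lower bounds, which come from the first exit from a clique, are not sharp. The giant of the Erd\H{o}s--R\'enyi graph has no large cliques and mixes in time of order $(\log n)^2$~\cite{BKW,FR}. Trap models with prescribed heavy-tailed holding times converge to $K$-processes \cite{FM,JLT}, and Jara, Landim and Teixeira~\cite{JLT} correct the depth of a trap by an escape probability. The constant $\kappa$ plays the same role here.

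The proof rests on a Poincar\'e inequality that improves geometrically with the rank of a feature. Its first step is an expanding core. We build the core from connected blocks, as in Krivelevich, Reichman and Samotij~\cite{KRS}, and from the deletion of a maximal nonexpanding set, as in \cite{Kri}. The use of size-two features as fresh random edges, and the way the remaining vertices are attached, are taken from \cite{K}. For the spectrum we follow the scheme of Kuwae and Shioya~\cite{KS}. Hitting times are bounded by truncating a Green function, a device associated with Maz'ya~\cite{Maz} and recently applied to mixing by Chen and Peres~\cite{CP}. The passage from hitting to mixing adapts an argument of Basu, Hermon and Peres~\cite{BHP}.

\section{Features and their overlaps}\label{sec:features}

The function $\varphi(x)=\inf\{y\ge0:\bar F(y)\le1/x\}$ is regularly varying with index $1/\beta$, and the weights in decreasing order have the law of $(\varphi(Y_{m+1}/Y_j))_{j\le m}$. We use this realization for all $n$, number the features accordingly, and put $w_j=np_j$. We prove convergence in probability in this coupling. It suffices to do so along a subsequence of any given subsequence, so we may assume that the laws of large numbers for the weights hold almost surely. From now on we condition on $(Y_j)$, and constants $C$ may depend on this sequence.

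Until Section~\ref{sec:one} we assume $\beta>1$. We distinguish three cases:
\[
 \text{(I) }\nu<\infty,\qquad \text{(II) }\beta=2,\ \nu=\infty,\qquad \text{(III) }1<\beta<2.
\]
The time scale is $\tau_n=2a_n/\kappa_n$ in cases I and II, and $\tau_n=2n/a_n$ in case III. We have $a_n=n^{1/\beta+o(1)}$, $w_j/a_n\to\xi_j$ for fixed $j$, and $\sum_jw_j^p=O(n)$ for $1\le p<\beta$. Put $\nu_n=n^{-1}\sum_jw_j^2$. Then $\nu_n\to\nu$ in case I. In case II, $\nu_n\sim\kappa_n=n^{o(1)}$, by the weak law for variables with slowly varying truncated mean. Since $Y_j/j\to1$, Potter's bounds \cite[Theorem 1.5.6]{BGT} give, for every $0<\eta<1$, a number $\theta>0$ such that
\begin{equation}\label{eq:potter}
 C^{-1}(j/i)^{1/\beta-\eta}\le w_i/w_j\le C(j/i)^{1/\beta+\eta}\qquad(i\le j\le\theta m),
\end{equation}
where $C$ does not depend on $\eta$. By monotonicity the left inequality extends to $j\le m$, with a constant depending on $\eta$. We group the features by rank, writing
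\[
 \cJ_k=\{j:2^k\le j<2^{k+1}\},\qquad s_k=w_{2^k},\qquad \rho_k=2^ks_k/n,\qquad \omega_k=s_k\rho_k.
\]

We use the standard local convergence of this model; see \cite{Kur} and \cite[Chapter 3]{vdH}. If $\EE W<\infty$, then for every $R$ the empirical law of the balls of radius $R$ converges in probability to the law of the ball in $\cT$. This persists if one feature is removed. It also holds, with the corresponding subtree of $\cT$, if features are thinned independently or truncated at a continuity point of the weight law. When $\nu<\infty$, the mean degree is at most $n^{-1}\sum_jK_j(K_j-1)\probto\nu=\EE d(o)$. The degrees are then uniformly integrable: for each $\delta>0$ there is $\epsilon>0$ such that, with high probability, all sets of at most $\epsilon n$ vertices have volume at most $\delta n$.

For a function $f$ on the vertices, let $\cE(f)=\sum_{uv\in E(G_n)}(f(u)-f(v))^2$. Let $f_j$ be its mean on $F_j$ and $\cE_j(f)$ its energy on the clique $F_j$. Then
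\begin{equation}\label{eq:star}
 K_j\sum_{v\in F_j}(f(v)-z)^2=K_j^2(f_j-z)^2+\cE_j(f)\qquad(z\in\mathbb R).
\end{equation}
If $N^*$ is the largest number of features at one vertex, then $\cE\le\sum_j\cE_j\le N^*\cE$. We often use the series law $ax^2+by^2\ge\frac{ab}{a+b}(x-y)^2$ for $a,b>0$.

Call feature $j$ \emph{large} if $w_j\ge h:=(\log n)^3$, and \emph{small} otherwise. Let $\cE_{\rm sm}$ be the energy of the graph generated by the small features. Put $U_r=\bigcup_{j\le r}F_j$ and $S_j=F_j\setminus U_{j-1}$.

\begin{lemma}\label{lem:basic}
The following hold with high probability.
\begin{enumerate}
\item[(a)] $K_j\sim w_j$ uniformly over large features, and $K_j\le2h$ for small ones. Also $N^*\le C\log n$, no vertex has more than $C$ features with $w_j\ge\sqrt{a_n}$, and $|F_i\cap F_j|\le C(\log n+w_iw_j/n)$ for $i\ne j$.
\item[(b)] For all $f$, $\cE(f)\ge\cE_{\rm sm}(f)+(1-o(1))\sum_{j\text{ large}}\cE_j(f)$.
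\item[(c)] For fixed $j$, $|S_j|\sim w_j$ and $\vol(S_j)\sim\vol(F_j)\sim w_j^2$. In cases II and III, for fixed $j$ and $R\ge0$,
\begin{equation}\label{eq:boundary}
 \sum_{i>R,\,i\ne j}|F_i\cap F_j|K_i\le(1+o(1))\,p_j\sum_{i>R}w_i^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Chernoff and union bounds, since $\sum_jp_j=O(1)$ and the sum of $p_j$ over $w_j\ge\sqrt{a_n}$ is at most a negative power of $n$.

For a large feature $j$, the edges in $F_j$ that are also generated by another feature form a graph of maximum degree at most $N^*\max_{i\ne j}|F_i\cap F_j|=o(w_j)$. Their energy is at most twice this degree times $\sum_{v\in F_j}(f(v)-f_j)^2$, which is $o(1)\cE_j(f)$. The remaining edges belong to feature $j$ alone. This proves (b).

By (a), $|S_j|\sim w_j$. The number of edges leaving $F_j$ is at most $\sum_{i\ne j}|F_i\cap F_j|K_i$, whose mean is at most $Cw_j\nu_n=o(a_n^2)$. This gives the volume estimates. In cases II and III, $\sum_{i>R}w_i^2\gg n$. Chebyshev's inequality gives $\sum_{i>R}K_i^2\sim\sum_{i>R}w_i^2$. Given the features other than $j$, the left side of \eqref{eq:boundary} is a sum of independent terms, one for each vertex, and by (a) each is at most $Ca_n$. The right side is much larger than $a_n$, so Chebyshev's inequality applies again.
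\end{proof}

Let $\bar f$ be the unweighted mean of $f$ on $\cC$. Put $z(f)=\bar f$ in cases I and II, and $z(f)=f_1$ in case III. In sums over features we omit those that are empty or lie outside $\cC$. The next proposition is proved in Sections~\ref{sec:core} and~\ref{sec:poincare}.

\begin{proposition}\label{prop:key}
There is $\gamma>0$ such that, with high probability, all large features lie in $\cC$ and, for all $k\ge0$ and all $f$,
\begin{equation}\label{eq:scale}
 \sum_{j\in\cJ_k}K_j^2(f_j-z(f))^2\le C2^{-\gamma k}\tau_n\cE(f).
\end{equation}
In cases I and II, for fixed $r$ and $\delta>0$, with high probability all $f$ satisfy
\begin{equation}\label{eq:sharp}
 \cE(f)\ge(1-\delta)\kappa_n\sum_{j\le r}w_j(f_j-\bar f)^2.
\end{equation}
\end{proposition}

Sections~\ref{sec:spectrum} and~\ref{sec:tv} use only countably many events of high probability. After passing to a further subsequence, we may assume there that each of them holds for all large $n$.

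\section{Small eigenvalues}\label{sec:spectrum}

For functions on $\cC$ put
\[
 \langle f,f'\rangle=a_n^{-2}\sum_vd(v)f(v)f'(v),\qquad
 q_n(f)=\langle f,\tau_n(I-P)f\rangle=\frac{\tau_n\cE(f)}{2a_n^2}.
\]
Give $\cH$ the norm $\|g\|^2=\sum_j\xi_j^2g_j^2$, and let $e_j$ be the indicator of $j$. In case III let $\cH_n$ consist of all functions, and let $q$ be \eqref{eq:limitform}. In cases I and II let $\cH_n$ consist of the functions orthogonal to $\one$, and put $q(g)=\sum_j\xi_jg_j^2$. This form has eigenvectors $e_j$ with eigenvalues $1/\xi_j$, and we again write $Q_t$ for its semigroup.

We say that $f_n\to g\in\cH$ if
\[
 \lim_{r\to\infty}\limsup_{n\to\infty}\Bigl\|f_n-\sum_{j\le r}g_j\one_{S_j}\Bigr\|=0.
\]
By Lemma~\ref{lem:basic}(c), inner products of convergent sequences converge. In cases I and II, $\sum_j\xi_j^2=\infty$, so $\|\one\|\to\infty$ and $\pi(U_r)\to0$ for each $r$. In case III, $\vol(\cC\setminus U_r)\le4\sum_{j>r}w_j^2+4h^2m$, so $\one\to\one$.

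\begin{lemma}\label{lem:form}
In case III the form $q$ is closed and has discrete spectrum. The span of $\one,e_1,e_2,\dots$ is dense in its domain for the norm $(\|g\|^2+q(g))^{1/2}$.
\end{lemma}

\begin{proof}
Fatou's lemma shows that $q$ is closed. For $i<j$, the coefficient in \eqref{eq:limitform} lies between $\xi_i\xi_j^2/2$ and $\xi_i\xi_j^2$, so $q(e_i)<\infty$. Let $q_r$ be the part of $q$ with $i,j>r$. Let $z_r$ be the average of $g_i$ over $r<i\le2r$ with weights $\xi_i$, and obtain $g^{(r)}$ by replacing $g_j$ with $z_r$ for $j>2r$. By Jensen's inequality,
\[
 \Bigl(\sum_{r<i\le2r}\xi_i\Bigr)\sum_{j>2r}\xi_j^2(g_j-z_r)^2\le2q_r(g).
\]
Both $\sum_{r<i\le2r}\xi_i$ and $\sum_{i\le2r}\xi_i$ are of order $r^{1-1/\beta}$. Hence $\|g-g^{(r)}\|^2\le Cr^{1/\beta-1}q(g)$, so the domain embeds compactly in $\cH$. Also $q(g-g^{(r)})\le Cq_r(g)\to0$.
\end{proof}

Let $\Pi_rf$ equal $f_j$ on $S_j$ for $j\le r$, and $z(f)$ outside $U_r$. For $v\in S_j$ we have $d(v)\le2N^*K_j$, and for $v\notin U_r$ we have $d(v)\le\sum_{j>r:\,v\in F_j}K_j$. Thus \eqref{eq:star} and \eqref{eq:scale} give, for fixed $r$ and large $n$,
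\begin{equation}\label{eq:tight}
 \|f-\Pi_rf\|^2\le Cr^{-\gamma}q_n(f),
\end{equation}
with $C$ independent of $r$.

\begin{lemma}\label{lem:mosco}
\begin{enumerate}
\item[(a)] If $f_n\in\cH_n$ and $\|f_n\|^2+q_n(f_n)$ is bounded, then a subsequence converges to some $g\in\cH$, and along it $q(g)\le\liminf q_n(f_n)$.
\item[(b)] For each $j$ there are $f_n\in\cH_n$ with $f_n\to e_j$ and $q_n(f_n)\to q(e_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:tight}, $\|\Pi_rf_n\|$ is bounded, so along a subsequence the means $(f_n)_j$ converge to the coordinates of some $g\in\cH$. In cases I and II, $\langle f_n,\one\rangle=0$ implies
\[
 |z(f_n)|\,\|\one_{\cC\setminus U_r}\|^2\le\|f_n-\Pi_rf_n\|\,\|\one\|+\|\Pi_rf_n\|\,\|\one_{U_r}\|.
\]
Letting $n$ and then $r$ tend to infinity gives $\|z(f_n)\one\|\to0$. In case III, $z(f_n)\to g_1$ and $\one\to\one$. In all cases \eqref{eq:tight} now gives $f_n\to g$.

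In cases I and II the bound on $q(g)$ follows from \eqref{eq:sharp}. In case III, for fixed $i<j\le r$, there are $(1+o(1))w_iw_j/n$ vertices of $F_i\cap F_j$ that have no other feature among the first $r$, by a Chernoff bound. Apply the series law at each of them. With Lemma~\ref{lem:basic}(b) this gives
\[
 \cE(f)\ge(1-o(1))\sum_{i<j\le r}\frac{w_iw_j}{n}\cdot\frac{w_iw_j}{w_i+w_j}(f_i-f_j)^2.
\]
Multiply by $n/a_n^3$ and let $n$ and then $r$ tend to infinity.

(b) By (a), it suffices to obtain $\limsup q_n(f_n)\le q(e_j)$. In cases I and II we may ignore the orthogonality to $\one$. Indeed, if $f_n\to e_j$, then its projection on the constants has norm tending to zero, because $\pi(S_j)\to0$.

In case II take $f_n=\one_{F_j}$. By \eqref{eq:boundary}, its energy is at most $(1+o(1))w_j\nu_n$.

In case III take $f_n(v)=K_j\one_{F_j}(v)/\sum_{i:\,v\in F_i}K_i$. Since $x\mapsto K_jx/(K_j+x)$ is subadditive,
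\[
 \sum_iK_i\sum_{v\in F_i}\bigl(f_n(v)-\one_{\{i=j\}}\bigr)^2
 \le\sum_{i\ne j}|F_i\cap F_j|\frac{K_iK_j}{K_i+K_j}
 \le(q(e_j)+o(1))\frac{a_n^3}{n}.
\]
Here we used $|F_i\cap F_j|\sim w_iw_j/n$ for $i\le R$ and \eqref{eq:boundary} for $i>R$, and let $R\to\infty$. The left side is at least $\cE(f_n)$. Also $d(v)\le Ca_n$ by Lemma~\ref{lem:basic}(a), so the term $i=j$ shows that $\|f_n-\one_{F_j}\|^2=O(a_n/n)$.

In case I, fix $\delta>0$ and let $G'$ be generated by the features other than $j$. Let $\psi_v$ have least energy in $G'$ among the $[0,1]$-valued functions that equal one at $v$ and vanish outside the ball of radius $R$ around $v$. If that ball has volume more than $B$, take $\psi_v=\one_{\{v\}}$ instead. The energy of $\psi_v$ in $G'$ is at most the degree of $v$. By local convergence and uniform integrability, the average of these energies is at most $\kappa+\delta$ with high probability, once $R$ and then $B$ are large. Put $f_n=\max_{v\in F_j}\psi_v$. This function is constant on $F_j$, and on each edge its squared increment is at most the sum of those of the $\psi_v$, $v\in F_j$. Since $F_j$ is independent of $G'$, the weak law gives $\cE(f_n)\le(\kappa+2\delta)w_j$ with high probability. Moreover $\|f_n-\one_{F_j}\|^2\le BK_j/a_n^2\to0$. Finally let $\delta\to0$ slowly.
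\end{proof}

\begin{proposition}\label{prop:spectral}
For every $k$, the $k$th eigenvalue of $q_n$ on $\cH_n$ converges to that of $q$. Every subsequence has a further subsequence along which orthonormal eigenvectors converge to an orthonormal eigenbasis of $q$. If $t_n/\tau_n\to t\in[0,\infty)$, then $P^{t_n}\one_{S_j}\to Q_te_j$ for every $j$.
\end{proposition}

\begin{proof}
Suppose that $f_n\to g$ and $f_n'\to g'$, with convergence of the energies. Part (a) of the lemma, applied to $f_n\pm f_n'$, and the parallelogram law show that $q_n(f_n,f_n')\to q(g,g')$. Part (b) therefore extends to the span of the $e_j$, together with $\one$ in case III. By density and the min--max principle, the upper limit of the $k$th eigenvalue of $q_n$ is at most the $k$th eigenvalue of $q$.

By (a), the eigenvectors of $q_n$ converge along a subsequence to orthonormal vectors $\phi_k$, and $q(\phi_k)$ is at most the lower limit of the $k$th eigenvalue. By induction and the variational principle, $\phi_k$ is a $k$th eigenvector of $q$, and the eigenvalues converge. For the last claim, expand $\one_{S_j}$ in eigenvectors. In cases I and II its constant part is negligible. The coefficients and the norm converge, so the tails of the expansions are uniformly small, and we may pass to the limit term by term.
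\end{proof}

\section{Distance to equilibrium}\label{sec:tv}

The spectrum alone would lose a logarithm in cases I and II, because the slow eigenvectors are concentrated on sets of small mass. The next estimate avoids this loss. Write $T_A$ for the hitting time of $A$. Call $A\subseteq\cC$ \emph{admissible} if $\pi(A)\ge1/2$ in cases I and II, and if $A=\varnothing$ in case III.

\begin{lemma}\label{lem:hit}
There is $C$ such that, for fixed $r$ and large $n$, every $x$ and every admissible $A$ satisfy $\EE_xT_{A\cup U_r}\le Cr^{-\gamma/2}\tau_n$.
\end{lemma}

\begin{proof}
Assume $x\notin A\cup U_r$. Let $g$ be the potential of a unit current from $x$ to $A\cup U_r$, vanishing on that set. Then $0\le g\le g(x)\le n$ and
\[
 \EE_xT_{A\cup U_r}=2\sum_vd(v)g(v)=2\int_0^n\vol\{g\ge t\}\,dt.
\]
For $t>0$ put $f=\min(g/t,1)$. Then $\cE(f)\le\cE(g,f)/t=f(x)/t\le1/t$.

In case III we have $z(f)=0$, and we put $t_*=0$. In the other cases $f$ vanishes on $A\setminus U_r$, so \eqref{eq:tight} gives $z(f)^2\vol(\cC)\le Cr^{-\gamma}\tau_n/t$. Hence $z(f)\le1/4$ for $t\ge t_*:=16Cr^{-\gamma}\tau_n/\vol(\cC)$. The integral over $[0,t_*]$ is at most $16Cr^{-\gamma}\tau_n$.

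For $t>t_*$ we use $\vol\{g\ge t\}\le\sum_jK_j|F_j\cap\{f=1\}|$. A feature with $f_j\le1/2$ contributes at most $4\cE_j(f)$. Together these features contribute at most $\min(mn^2,4N^*/t)$, whose integral is $O((\log n)^2)$.

A feature with $f_j>1/2$ has $j>r$. Let $V_k(t)$ be the sum of $K_j^2$ over such features in $\cJ_k$. By \eqref{eq:scale}, $V_k(t)\le b_k/t$, where $b_k=C2^{-\gamma k}\tau_n$. Moreover $V_k(t)$ is either zero or lies in an interval $[v_k,v_k']$, independent of $t$, with $\log(v_k'/v_k)\le C(k+1)$. For $2^k\le\sqrt n$ this holds because all sizes in $\cJ_k$ are of order $s_k$. Otherwise we can take $[1,mn^2]$. In particular $V_k(t)=0$ for $t>b_k/v_k$, and
\[
 \int_{t_*}^\infty V_k(t)\,dt\le b_k\bigl(1+\log(v_k'/v_k)\bigr)\le C(k+1)2^{-\gamma k}\tau_n.
\]
Sum over the $k$ with $2^{k+1}>r$.
\end{proof}

Let $\mu_j=\pi(\,\cdot\mid S_j)$. By Lemma~\ref{lem:basic}(c), it is within $o(1)$ of the uniform law on $F_j$. All errors between measures in this section are in total variation.

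\begin{lemma}\label{lem:enter}
Given $r$ and $\delta>0$, there is $r'$ with the following property. For every $v\in U_r$, up to an error $o(1)$, the uniform law on the neighbors of $v$ dominates $1-\delta$ times a convex combination of $\mu_1,\dots,\mu_{r'}$.
\end{lemma}

\begin{proof}
We have $d(v)\ge w_r/2$. By Lemma~\ref{lem:basic}(a), the features $j>r'$ supply at most $Cw_{r'}+2N^*\sqrt{a_n}$ neighbors, which is less than $\delta d(v)$ if $r'$ is large. The other neighbors form a union of sets $F_j\setminus\{v\}$ with $j\le r'$, whose pairwise intersections have size $o(a_n)$.
\end{proof}

Fix $0<\delta<1/2$. Choose $r$ so that $\PP_x(T_{A\cup U_r}>\delta\tau_n/2)\le\delta$ in Lemma~\ref{lem:hit}, and take $r'$ from Lemma~\ref{lem:enter}. Stop the walk when it hits $A\cup U_r$, or just after its next move if it is then in $U_r$. For $|u|\le1$, $s\ge\delta\tau_n$ and admissible $A$, the strong Markov property gives
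\begin{equation}\label{eq:reduce}
 |P^su(x)|\le3\delta+\max_{s-\delta\tau_n\le s'\le s}\ \max\Bigl\{\max_{y\in A}|P^{s'}u(y)|,\ \max_{j\le r'}|\mu_jP^{s'}u|\Bigr\}.
\end{equation}
By reversibility, the density of $\mu_jP^s$ with respect to $d(\cdot)/a_n^2$ is $P^s\one_{S_j}/\|\one_{S_j}\|^2$. Since $P$ has spectrum in $[0,1]$, the operator $P^s-P^{s+1}$ has norm at most $1/s$ on $L^2(\pi)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:spectral} gives $\tau_n\lambda_{i+1}\to1/\xi_i$. Since $K_{(i)}/a_n\to\xi_i$, this is the assertion about eigenvalues. For the rest it suffices, by monotonicity, to show that $\Delta_n(t\tau_n)\to e^{-t/\xi_1}$ for each $t>0$. The same proposition shows that, for fixed $j\le R$ and uniformly in $s\le t\tau_n$,
\begin{equation}\label{eq:stay}
 (\mu_jP^s)|_{U_R}=e^{-s/(\tau_n\xi_j)}\mu_j+o(1).
\end{equation}
Taking $j=1$ and using $\pi(S_1)\to0$ gives the lower bound.

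For the upper bound take $\delta<t/4$, a set $B\subseteq\cC$, and $u=\one_B-\pi(B)$. Let
\[
 A=\{y:|P^su(y)|\le\delta\text{ whenever }\delta\tau_n\le s\le t\tau_n\}.
\]
We claim that $\pi(A)\to1$, uniformly in $B$. Put $s_0=\lfloor\delta\tau_n/2\rfloor$. The $k$th nonconstant eigenvector is asymptotically a multiple of $\one_{S_k}$. When normalized in $L^2(\pi)$, it therefore tends to zero in $L^1(\pi)$, and its coefficient in $u$ tends to zero. As $1/\xi_k\to\infty$, it follows that $\|P^{s_0}u\|_{L^2(\pi)}\to0$. Summing the increments in $s$ gives
\[
 \Bigl\|\max_{2s_0\le s\le t\tau_n}|P^su|\Bigr\|_{L^2(\pi)}\le(1+t\tau_n/s_0)\|P^{s_0}u\|_{L^2(\pi)}\longrightarrow0.
\]
This proves the claim, so \eqref{eq:reduce} applies with $s=\lfloor t\tau_n\rfloor$.

It remains to bound $\mu_jP^{s'}u$ for $j\le r'$. Write $s'=s_1+s_2$ with $s_2=\lceil2\delta\tau_n\rceil$, and let $\varrho$ be the restriction of $\mu_jP^{s_1}$ to the complement of $S_j$. By \eqref{eq:stay},
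\[
 \mu_jP^{s_1}=e^{-s_1/(\tau_n\xi_j)}\mu_j+\varrho+o(1),\qquad \varrho P^{s_2}(U_{r'})\to0.
\]
By Lemma~\ref{lem:enter} and \eqref{eq:stay}, a walk that hits $U_r$ by time $\delta\tau_n$ is in $U_{r'}$ at time $s_2$ with conditional probability at least $(1-\delta)e^{-2\delta/\xi_{r'}}-o(1)$. Hence $\PP_\varrho(T_{U_r}\le\delta\tau_n)\to0$. By the choice of $r$, we get $\PP_\varrho(T_A>\delta\tau_n)\le\delta+o(1)$, and the definition of $A$ gives $|\varrho P^{s_2}u|\le2\delta+o(1)$. Altogether,
\[
 \Delta_n(t\tau_n)\le e^{-(t-3\delta)/\xi_1}+5\delta+o(1).
\]
Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
The eigenvalues converge by Proposition~\ref{prop:spectral}. As $\one\to\one$, convergence of densities in our sense implies convergence of their $L^1$ distances. Thus, if $s/\tau_n\to t$,
\[
 \|\mu_jP^s-\pi\|_{\rm TV}\longrightarrow\|Q_t(j,\cdot)-\pi_\infty\|_{\rm TV}.
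\]
With \eqref{eq:reduce}, this gives
\[
 \Delta(t)\le\liminf\Delta_n(t\tau_n)\le\limsup\Delta_n(t\tau_n)\le\Delta(t-\delta)+3\delta.
\]
Next apply \eqref{eq:reduce} to $u=(I-P^l)\one_B$. We have $|\mu_jP^{s'}u|\le\pi(S_j)^{-1/2}l/s'$, and $\pi(S_j)\to\pi_\infty(j)>0$. Therefore
\[
 |\Delta_n(s)-\Delta_n(s+l)|\le3\delta+C_\delta\,l/(s-\delta\tau_n).
\]
The functions $t\mapsto\Delta_n(t\tau_n)$ are thus asymptotically equicontinuous on $(0,\infty)$. It follows that they converge to $\Delta$ and that $\Delta$ is continuous.

Since $\Delta(t)\ge Q_t(j,j)-\pi_\infty(j)$ for every $j$, we have $\Delta(0+)=1$. Also $\Delta(t)>0$, because $Q_t$ is injective. The vector $e_1$ is in the domain of the generator $\mathcal L$, and $\mathcal Le_1(j)=\xi_1^2/(\xi_1+\xi_j)\ge\xi_1/2$ for $j>1$. Hence $\mathcal Le_1\ge\xi_1/2-be_1$ for some $b>0$. Applying $Q_s$ and integrating gives
\[
 Q_s(j,1)\ge\epsilon_s:=\frac{\xi_1}{2b}(1-e^{-bs})\qquad\text{for all }j.
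\]
Consequently $\Delta(t+s)\le(1-\epsilon_s)\Delta(t)$, so $\Delta$ decreases strictly to zero. The limit of $\tmix(\varepsilon)/\tau_n$ follows by inversion.
\end{proof}

\section{An expanding core}\label{sec:core}

We now turn to Proposition~\ref{prop:key}. This section shows that the conductance of $\cT$ is available in the finite graph, between a typical vertex and a fixed linear-sized set.

\begin{lemma}\label{lem:blocks}
The vertices of a connected graph of order at least $M$ can be partitioned into blocks of sizes between $M$ and $3M$, each contained in a subtree with at most $3M$ edges, so that these subtrees are edge-disjoint.
\end{lemma}

\begin{proof}
Root a spanning tree. While more than $3M$ vertices remain, take a deepest vertex $v$ with at least $M$ strict descendants. Each subtree rooted at a child of $v$ has at most $M$ vertices, so some union of them has size in $[M,2M)$. Remove this union as a block, with the tree joining it through $v$. The final remainder is the last block.
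\end{proof}

By Cauchy--Schwarz, the squared difference of $f$ between two vertices of a block is at most $3M$ times the energy of its tree.

Let $G_{\le L}$ be generated by the features with $w_j\le L$, and let $\cE_{\le L}$ be its energy. Truncation levels are always continuity points of the law of $\Lambda$. Put $\zeta=\PP(|\cT|=\infty)>0$, and write $f_H$ for the mean of $f$ on $H$. The next two lemmas use only $\EE W<\infty$ and $\nu>1$.

\begin{lemma}\label{lem:core}
For every $\epsilon>0$ there are $L$ and $C$ such that, with high probability, there is a set $H$ with $|H|\ge(\zeta-\epsilon)n$ and
\begin{equation}\label{eq:core}
 \sum_{v\in H}(f(v)-f_H)^2\le C\cE_{\le L}(f)\qquad\text{for all }f.
\end{equation}
The set $H$ depends only on the features with $w_j\le L$ and on independent randomness. Moreover, with high probability all components other than $\cC$ have $O(\log n)$ vertices, and
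\begin{equation}\label{eq:global}
 \sum_{v\in\cC}(f(v)-\bar f)^2\le C(\log n)^2\cE(f)\qquad\text{for all }f.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\epsilon<\zeta/20$ and prove the bound on $|H|$ with $7\epsilon$ in place of $\epsilon$. Color the features with $w_j\le L$ independently blue, green or red, with probabilities $p,p,1-2p$. Choose $L$ large and $p$ small, so that the local limit of the red graph survives with probability more than $\zeta-\epsilon$. For any fixed $M$, its components of order at least $M$ then contain at least $(\zeta-\epsilon)n$ vertices with high probability. Partition them by Lemma~\ref{lem:blocks} into $N\le n/M$ blocks.

Given the sizes, the blue features of size two are independent uniform pairs, and with high probability there are at least $n/C$ of them. Any $\epsilon N$ blocks contain at least $\epsilon(\zeta-\epsilon)n/3$ vertices. Thus two disjoint families of at least $\epsilon N$ blocks fail to be joined by a blue pair with probability at most $e^{-n/C'}$, where $C'$ does not depend on $M$. There are at most $3^{n/M}$ choices of families. For large $M$, all such families are joined with high probability.

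Discard the blocks that meet more than $B$ blue pairs, where $B$ is so large that there are at most $\epsilon N$ of them. Consider the graph formed by the blue pairs on the remaining $N'$ blocks, and let $\partial$ denote its outer vertex boundary. Let $Z$ be a largest set with $|Z|\le2N'/3$ and $|\partial Z|\le|Z|/10$. More than $\epsilon N$ blocks lie outside $Z\cup\partial Z$, so $|Z|<\epsilon N$. If $S$ is nonempty and disjoint from $Z$, and $|S|\le N'/2$, maximality applied to $S\cup Z$ gives $|\partial S\setminus Z|>|S|/10$. Deleting $Z$ thus leaves an expander of degree at most $B$, whose spectral gap is bounded below by Cheeger's inequality. Let $H$ be the union of its blocks. Then $|H|\ge(\zeta-7\epsilon)n$. Apply the spectral gap to the values of $f$ at one vertex from each block, and compare within blocks along their trees. This gives \eqref{eq:core}, and shows that $H$ lies in one component.

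For the second part we follow \cite[Section 4]{K}. Reveal everything except the members of the green features of size two, and then reveal those green pairs that do not cross between $H$ and its complement $D$. This determines the induced graph on $D$, and the crossing pairs are independent and uniform. Put $M'=\lceil b\log n\rceil$ for a large constant $b$. If $|D|\ge M'$, there are at least $|D|/C$ crossing pairs with high probability. Partition the components of order at least $M'$ in $D$ by Lemma~\ref{lem:blocks}. Each block misses all crossing pairs with probability at most $e^{-M'/C}$, so with high probability none does. Hence $H\subseteq\cC$, and the other components have fewer than $M'$ vertices.

Treat each smaller component in $D$ that is adjacent to $H$ as one more block, with an edge to $H$. A feature meets at most one component in $D$. Therefore each vertex of $H$ is the endpoint of the chosen edge for at most $2N^*=O(\log n)$ blocks. Summing over the blocks,
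\[
 \sum_{v\in\cC}(f(v)-f_H)^2\le CM'^2\cE(f)+CM'N^*\sum_{v\in H}(f(v)-f_H)^2,
\]
and \eqref{eq:global} follows.
\end{proof}

\begin{lemma}\label{lem:local}
If $\nu=\infty$, then $\kappa=\infty$. For every $\kappa'<\kappa$ there are constants $L,R,B$ such that, with high probability, the features with $w_j\le L$ and independent randomness determine a set $H\subseteq\cC$ with $|H|\ge n/C$ and numbers $\chi_v\in[0,B]$ with the following properties. First, $\sum_v\chi_v\ge\kappa'n$. Second, if $\chi_v>0$, the ball of radius $2R+2$ around $v$ in $G_{\le L}$ has at most $B$ vertices. Third, if the vertices of $V$ are at mutual distance more than $2R+2$ in $G_{\le L}$, then
\begin{equation}\label{eq:local}
 \sum_{v\in V}\chi_v(f(v)-f_H)^2\le\cE_{\le L}(f)\qquad\text{for all }f.
\end{equation}
\end{lemma}

\begin{proof}
Deleting the edges between children of the root shows that
\[
 \kappa\ge\nu\,\EE\frac{\Cond(\cT)}{1+\Cond(\cT)}.
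\]
Apply this to the weight law $W\one_{\{W\le b\}}$. The expectation on the right increases with $b$ and is eventually positive. If $\nu=\infty$, the value of $\kappa$ for the truncated law thus tends to infinity. After discarding the features with $W_j>b$, we may therefore assume $\nu<\infty$.

Fix $\delta>0$, and choose $\epsilon<\zeta/2$ so that sets of at most $3\epsilon n$ vertices have volume at most $\delta n$. Take $H$, a level $L_0$ and a constant $C_0$ from \eqref{eq:core}. Choose $M$ with $\PP(|\cT|>M)<\zeta+\epsilon$. Put $B_0=2\nu/\epsilon$ and $\eta=\delta/(B_0C_0)$, and choose $R$ with $(1+\eta)^{-R/2}\le\delta/(2\nu)$.

In the rest of this proof, degrees and the nonlazy walk refer to $G_{\le L}$, where $L\ge L_0$ is still to be chosen. Let $\mathcal K$ be the union of the components of order more than $M$, and let $T_v^+$ be the return time to $v$. On $\cT$ we have $d(o)\PP_o(T_o^+>R)\ge\Cond(\cT)$, and the right side vanishes if $\cT$ is finite. By dominated convergence and local convergence, for large $L$ we have with high probability
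\[
 \sum_{v\in\mathcal K}d(v)\PP_v(T_v^+>R)\ge(\kappa-\delta)n.
\]
Let $H'=\{v\in H:d(v)\le B_0\}$. Since $H\subseteq\mathcal K$ and $|\mathcal K|\le(\zeta+\epsilon)n$, the set $\mathcal K\setminus H'$ has at most $3\epsilon n$ vertices, and so has volume at most $\delta n$.

For $v\in\mathcal K$, take the subgraph induced on the ball of radius $R+1$ around $v$. Join each of its vertices $u\in H'\setminus\{v\}$ to a ground vertex with conductance $\eta d(u)$. Let $\chi_v$ be the effective conductance from $v$ to the ground, and put $\chi_v=0$ for $v\notin\mathcal K$. Then $\chi_v/d(v)$ is the probability of reaching the ground before returning to $v$. For its first $R+1$ steps, the walk on this network is the walk on $G_{\le L}$, killed with probability $\eta/(1+\eta)$ at each visit to $H'\setminus\{v\}$. Let $E$ be the event that the walk on $G_{\le L}$ is outside $H'$ at more than half of the times $1,\dots,R$. Then
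\[
 \chi_v\ge d(v)\bigl(\PP_v(T_v^+>R)-\PP_v(E)-(1+\eta)^{-R/2}\bigr).
\]
The degree measure on $\mathcal K$ is stationary, so $\sum_{v\in\mathcal K}d(v)\PP_v(E)\le2\delta n$ by Markov's inequality. Hence $\sum_v\chi_v\ge(\kappa-4\delta)n$. Reset $\chi_v$ to zero if the ball of radius $2R+2$ has more than $B$ vertices. Since $\chi_v\le d(v)$, this costs at most $\delta n$ for large $B$, and afterwards $\chi_v\le B$.

The balls of radius $R+1$ around the vertices of $V$ are disjoint. Dirichlet's principle in each ball gives
\[
 \sum_{v\in V}\chi_v(f(v)-f_H)^2\le\cE_{\le L}(f)+\eta B_0\sum_{u\in H}(f(u)-f_H)^2\le(1+\delta)\cE_{\le L}(f).
\]
Divide $\chi_v$ by $1+\delta$ and take $\delta$ small.
\end{proof}

\begin{lemma}\label{lem:good}
Fix $\kappa'<\kappa$ and $\delta>0$. There are a family $\cG$ of features, disjoint sets $F_j'\subseteq F_j$ for $j\in\cG$, and a set $H$ such that $\sum_{j\notin\cG}w_j^2=O_{\PP}(n)$ and, with high probability, the following hold. We have $H\subseteq\cC$ and $|H|\ge n/C$, and $\cG$ contains all large features. Each $j\in\cG$ has $(1-\delta)w_j\le|F_j'|\le K_j\le(1+\delta)w_j$. For all $f$,
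\begin{equation}\label{eq:good}
 \sum_{j\in\cG}\cE_j(f)\le(1+o(1))\cE(f),\qquad
 \kappa'\sum_{j\in\cG}w_j(f_j-f_H)^2\le\cE(f).
\end{equation}
If $i$ is large, then $\cG\cap[i,m]$ and the corresponding sets $F_j'$ are independent of the features $j<i$.
\end{lemma}

\begin{proof}
Choose $\kappa'<\kappa_1<\kappa_2<\kappa$, apply Lemma~\ref{lem:local} with $\kappa_2$, and condition on its outcome. For a small $\epsilon>0$, choose $L'\ge L$ with $\sum_{w_j>L'}w_j\le\epsilon n$. Reveal the features with $w_j>L'$ in decreasing order of index. For each, reveal first its size and then its members, one at a time in random order. Stop if the total size would exceed $2\epsilon n$; with high probability this does not happen.

Accept a member $v$ if $\chi_v>0$ and its distance in $G_{\le L}$ from all previously accepted vertices exceeds $2R+2$. Let $V_j$ be the set of vertices accepted from $F_j$, and let $F_j'$ be the set of members not seen earlier in this procedure. At any time, at most $2\epsilon Bn$ vertices are excluded by the distance condition. Each draw therefore adds to $\sum_{v\in V_j}\chi_v$ an amount in $[0,B]$ with conditional mean at least $\kappa_2-2\epsilon B^2$. It lies in $F_j'$ with conditional probability at least $1-3\epsilon$. Take $\epsilon$ small. By the Chernoff and Azuma--Hoeffding inequalities, the required size bounds and the inequality $\sum_{v\in V_j}\chi_v\ge\kappa_1w_j$ fail for a revealed feature with probability at most $Ce^{-w_j/C}$.

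Put $j$ in $\cG$ if these bounds hold and, in case $j$ is small, it shares no edge with another small feature. The expected number of pairs of small features sharing an edge is at most $(n^{-1}\sum_{j\text{ small}}w_j^2)^2\le Ch^2$. This proves the claims about the membership of $\cG$.

Lemma~\ref{lem:basic}(b) now gives $\cE_{\le L}+\sum_{j\in\cG}\cE_j\le(1+o(1))\cE$. By \eqref{eq:local}, \eqref{eq:star} and the series law at each accepted vertex, the left side is at least
\[
 \sum_{j\in\cG}\sum_{v\in V_j}\frac{\chi_vK_j}{\chi_v+K_j}(f_j-f_H)^2
 \ge\kappa_1\sum_{j\in\cG}\frac{K_j}{B+K_j}\,w_j(f_j-f_H)^2.
\]
This proves \eqref{eq:good} if $L'$ is large enough.
\end{proof}

\section{A Poincar\'e inequality at every rank}\label{sec:poincare}

We prove Proposition~\ref{prop:key} separately in the three cases. By Lemma~\ref{lem:core}, the large features lie in $\cC$. By \eqref{eq:star} and \eqref{eq:global}, if $2^k$ is the index of a large feature, then
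\begin{equation}\label{eq:crude}
 \sum_{j\ge2^k}K_j^2(f_j-\bar f)^2\le Cs_k(\log n)^3\cE(f).
\end{equation}

In cases I and II we have $\kappa_n=n^{o(1)}$, so \eqref{eq:potter} and \eqref{eq:crude} prove \eqref{eq:scale} for $2^k>\sqrt n$, with $\gamma$ small enough. For $2^k\le\sqrt n$, and in \eqref{eq:sharp}, we may replace $\bar f$ by $f_H$, where $H$ is any subset of $\cC$ of size at least $n/C$. Indeed, \eqref{eq:global} gives $(f_H-\bar f)^2\le Cn^{-1}(\log n)^2\cE(f)$, while $\kappa_n\sum_{j\le2\sqrt n}w_j\le n^{3/4+o(1)}$ by Cauchy--Schwarz.

\begin{proof}[Proof of Proposition~\ref{prop:key} in case I]
Inequality \eqref{eq:sharp} is \eqref{eq:good} with $\kappa'$ close to $\kappa$. For $2^k\le\sqrt n$, \eqref{eq:good} bounds the left side of \eqref{eq:scale} by $Cs_k\cE(f)$, and $s_k\le Ca_n2^{-k/(2\beta)}$.
\end{proof}

In case II, \eqref{eq:good} misses a diverging factor $\nu_n$. We recover it by connecting each large feature to the smaller features that it meets.

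\begin{proof}[Proof of Proposition~\ref{prop:key} in case II]
Put $\sigma_k=n^{-1}\sum_{i\ge2^{k+1}}w_i^2$. Summing \eqref{eq:potter} over ranks gives $\sigma_k\ge\omega_k/(C\eta)$ for every fixed $\eta$ and large $n$, uniformly in $2^k\le\sqrt n$. Also $\sigma_{k-1}-\sigma_k\le\omega_k$ and $\sigma_{-1}=\nu_n$. Thus, uniformly in this range,
\begin{equation}\label{eq:karamata}
 \omega_k=o(\sigma_k),\qquad \sigma_k\ge\tfrac12\,2^{-k/40}\nu_n,
\end{equation}
and $\sigma_k\sim\nu_n$ for fixed $k$. Apply Lemma~\ref{lem:good} with $\kappa'\ge1$ and $\delta<1/10$, and write $z=f_H$. For $2^k\le\sqrt n$, let $\Theta_k$ be the least constant such that
\[
 \sum_{j\in\cJ_k}w_j(f_j-z)^2\le\Theta_k\cE(f)\qquad\text{for all }f.
\]
By \eqref{eq:good}, $\Theta_k\le1$. We will show that $\Theta:=\max_k2^{-k/20}\nu_n\Theta_k$ is bounded. This gives \eqref{eq:scale}, since $s_k\le Ca_n2^{-2k/5}$.

Let $2^k\le\nu_n^{20}$, so that $\sigma_k\ge\sqrt{\nu_n}/2$. Below, $i$ ranges over $\cG\cap[2^{k+1},m]$. For $j<2^{k+1}$, let $n_{ij}$ count the vertices of $F_i'\cap F_j$ that have no other feature of index less than $2^{k+1}$. Condition on the features of index at least $2^{k+1}$. Then $\sum_in_{ij}w_i$ is a sum of independent terms bounded by $w_j$. Since $\sum_{i\notin\cG}w_i^2=O_{\PP}(n)$, its mean is at least $(1-\delta-o(1))w_j\sigma_k$ with high probability. A Chernoff bound gives
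\begin{equation}\label{eq:down}
 \sum_in_{ij}w_i\ge(1-2\delta)w_j\sigma_k
\end{equation}
except with conditional probability $e^{-\sqrt{\nu_n}/C}$. With high probability this holds for all such $k$ and $j$.

Next let $b_{ik}$ be the number of vertices of $F_i$ that have a feature in $\cJ_k$. It is binomial with mean at most $w_i\rho_k\le C\omega_k(2^k/i)^{2/5}$. Put $I_k=4^k\nu_n^6\le\nu_n^{46}$. For $i\ge I_k$ the mean is at most $Ci^{-1/5}$, so $\PP(b_{ik}\ge10)\le Ci^{-2}$. For $i<I_k$, a Chernoff bound gives $b_{ik}\le C\omega_k(2^k/i)^{2/5}+C\log\nu_n$, except with probability $\nu_n^{-50}$. A union bound and \eqref{eq:good} show that, with high probability, for all these $k$,
\begin{equation}\label{eq:up}
 \begin{gathered}
 \sum_ib_{ik}w_i(f_i-z)^2\le\Gamma_k\cE(f),\\
 \Gamma_k=\frac{10}{\kappa'}+C\sum_{l>k,\ 2^l<I_k}\bigl(\omega_k2^{-2(l-k)/5}+\log\nu_n\bigr)\Theta_l.
 \end{gathered}
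\end{equation}

Let $\mathcal A\subseteq[1,2^{k+1})$ and $\vartheta=\min_{j\in\mathcal A}w_j/(w_j+s_{k+1})\ge1/2$. No vertex is counted by two of the $n_{ij}$. The first part of \eqref{eq:good} and the series law therefore give
\[
 (1+o(1))\cE(f)\ge(1-\delta)\vartheta\sum_{j\in\mathcal A}\sum_in_{ij}w_i(f_j-f_i)^2.
\]
Use $(f_j-f_i)^2\ge(1-\delta)(f_j-z)^2-\delta^{-1}(f_i-z)^2$ and \eqref{eq:down} to obtain
\begin{equation}\label{eq:transfer}
 (1-3\delta)\sigma_k\sum_{j\in\mathcal A}w_j(f_j-z)^2
 \le\frac{1+o(1)}{(1-\delta)\vartheta}\cE(f)+\frac1\delta\sum_{j\in\mathcal A}\sum_in_{ij}w_i(f_i-z)^2.
\end{equation}
With $\mathcal A=\cJ_k$, this and \eqref{eq:up} give $\sigma_k\Theta_k\le C(1+\Gamma_k)$.

Let $k$ attain the maximum defining $\Theta$. If $2^k>\nu_n^{20}$, then $\Theta\le1$. Otherwise, insert $\Theta_l\le2^{l/20}\Theta/\nu_n$ in the terms of $\Gamma_k$ that contain $\omega_k$. By \eqref{eq:karamata},
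\[
 \Theta\le C+C\frac{\omega_k}{\sigma_k}\Theta+C2^{-k/40}\log\nu_n\sum_{2^l<I_k}\Theta_l.
\]
The second term is $o(\Theta)$. If $2^{k/40}\ge(\log\nu_n)^2$, the last term is bounded, because $\Theta_l\le1$. If not, then $I_k\le\nu_n^7$ and the last term is at most $C\nu_n^{-13/20}(\log\nu_n)\Theta=o(\Theta)$. Hence $\Theta\le C$.

It follows that $\Gamma_l\le10/\kappa'+o(1)$ for every fixed $l$. To prove \eqref{eq:sharp}, take $\kappa'=10r/\delta^2$ and $\mathcal A=[1,r]$, and fix $k$ with $\xi_{2^{k+1}}<\delta\xi_r$. Then $\vartheta\ge1/(1+\delta)$ for large $n$. Since $\sum_{j\le r}n_{ij}\le\sum_{2^l\le r}b_{il}$, the last term of \eqref{eq:transfer} is at most $(\delta+o(1))\cE(f)$. As $\sigma_k\sim\kappa_n$ and $\delta$ is arbitrary, this proves \eqref{eq:sharp}.
\end{proof}

In case III we connect each feature to larger ones instead.

\begin{proof}[Proof of Proposition~\ref{prop:key} in case III]
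Since $1/2<1/\beta<1$, \eqref{eq:potter} gives $\gamma_0>0$ such that
\[
 \rho_l/\rho_k+\omega_k/\omega_l\le C2^{-\gamma_0(k-l)}\qquad(l\le k,\ 2^k\le\theta m).
\]
Note that $\rho_0$ is of order $1/\tau_n$. Fix a small $\eta>0$, and let $k_1$ be the largest $k$ with $s_k\ge\tau_nn^{-\eta}$. Then $2^{k_1}=n^{2-\beta+\beta\eta+o(1)}$ and $\rho_{k_1}\to0$. Let $\Psi_k$ be the least constant such that $\sum_{j\in\cJ_k}K_j^2(f_j-f_1)^2\le\Psi_k\cE(f)$ for all $f$. Thus $\Psi_0=0$.

For $1\le k\le k_1$ put $l=\lfloor k/2\rfloor$. We have $s_k\rho_l\ge s_k2^{\gamma_0k/2}/(C\tau_n)$, and we claim that this is at least $n^\eta/C$. This is clear if $2^{\gamma_0k/2}\ge n^{2\eta}$. Otherwise it follows, for small $\eta$, from $s_k\ge a_n2^{-k}/C$ and $a_n/\tau_n=n^{2/\beta-1+o(1)}$. Also $s_l\rho_k\ge s_k\rho_l/C$.

Consider the vertices that have exactly one feature in $\cJ_k$ and exactly one in $\cJ_l$. By Chernoff bounds, with high probability and for all these $k$, each $F_j$ with $j\in\cJ_k$ contains at least $s_k\rho_l/C$ of them, and each $F_i$ with $i\in\cJ_l$ contains at most $Cs_l\rho_k$. At such a vertex $v\in F_i\cap F_j$,
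\[
 (f_j-f_1)^2\le3\bigl[(f_j-f(v))^2+(f(v)-f_i)^2+(f_i-f_1)^2\bigr].
\]
Sum over $v$, and use \eqref{eq:star} and Lemma~\ref{lem:basic}(b). We get
\[
 s_k\rho_l\sum_{j\in\cJ_k}(f_j-f_1)^2\le\frac{C}{s_k}\cE(f)+Cs_l\rho_k\sum_{i\in\cJ_l}(f_i-f_1)^2.
\]
Therefore
\[
 \Psi_k\le C/\rho_l+C(\omega_k/\omega_l)\Psi_l\le C2^{-\gamma_0k/2}(\tau_n+\Psi_l).
\]
The coefficient on the right is at most $1/2$ for all but a bounded number of $k$. Induction gives first $\Psi_k\le C\tau_n$ and then $\Psi_k\le C2^{-\gamma_0k/2}\tau_n$. This is \eqref{eq:scale} for $k\le k_1$.

For the remaining ranks, \eqref{eq:crude} gives $\sum_{j\ge2^{k_1}}K_j^2(f_j-\bar f)^2\le n^{-\eta/2}\tau_n\cE(f)$. By \eqref{eq:potter} and Lemma~\ref{lem:basic}(a), $\sum_{j\ge2^{k_1}}K_j^2\le Ch^2\sum_{j\in\cJ_{k_1}}K_j^2$. Hence
\[
 \sum_{j\ge2^{k_1}}K_j^2(\bar f-f_1)^2\le Ch^2\sum_{j\in\cJ_{k_1}}K_j^2\bigl[(f_j-\bar f)^2+(f_j-f_1)^2\bigr].
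\]
The right side is at most a negative power of $n$ times $\tau_n\cE(f)$. This proves \eqref{eq:scale} for $k>k_1$, after decreasing $\gamma$.
\end{proof}

\section{Tails of index at most one}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
For $\beta>1$ the result follows from Theorems~\ref{thm:main} and~\ref{thm:heavy}. For $\beta<1$ we have $p_1=1$ for large $n$, so the graph is complete and both times are bounded.

Let $\beta=1$. Potter's bounds give $p_1=n^{-o(1)}$ and $\sum_jp_j=n^{o(1)}$. With high probability, $N^*=n^{o(1)}$ and $K_1\ge np_1/2$. Put $M=\lceil20\log n/p_1\rceil=n^{o(1)}$. In the graph generated by the features $j\ge2$, partition the components of order at least $M$ by Lemma~\ref{lem:blocks}. The set $F_1$ is independent of this graph. With high probability it meets every block, and $|F_j\cap F_1|\ge p_1K_j/2$ whenever $K_j>M$. Then $\cC$ consists of these blocks and the smaller components that meet $F_1$. Comparing each of these sets with one of its vertices in $F_1$ gives
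\[
 \sum_{v\in\cC}(f(v)-f_1)^2\le CM^2\cE(f).
\]
The features with $K_j\le M$ thus contribute at most $CM^3N^*\cE(f)$ to $\sum_jK_j^2(f_j-f_1)^2$. For each other feature, averaging over $F_j\cap F_1$ gives
\[
 K_j^2(f_j-f_1)^2\le\frac4{p_1}\Bigl(\cE_j(f)+n\sum_{v\in F_j\cap F_1}(f(v)-f_1)^2\Bigr).
\]
The sum of these bounds is at most $CN^*p_1^{-2}\cE(f)$. By \eqref{eq:star}, $\sum_vd(v)(f(v)-f_1)^2\le n^{o(1)}\cE(f)$, so $\trel\le n^{o(1)}$. Since $\min\pi\ge n^{-2}$, we have $\tmix(\varepsilon)\le1+\trel\log(n^2/\varepsilon)$ by \cite[Chapter 12]{LPW}. Both times are at least one for large $n$, which completes the proof.
\end{proof}

\end{document}
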